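# Which dimension groups come from unimodular S-adic subshifts?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Cecchi Bernales, Durand, Leroy, Perrin and Petite computed the dimension group of a primitive unimodular proper S-adic subshift from its simplex of letter measures. They asked which groups occur. We show that almost every simplex occurs, in every possible dimension. We find an arithmetic restriction and a Diophantine restriction on these groups. In odd rank d, with at most d−2 pure traces and under a mild Diophantine hypothesis, the arithmetic restriction is the only one. The Diophantine restriction shows that the Effros–Shen unimodular conjecture fails in rank d with k pure traces for all 2 ≤ k < d. It also gives a negative answer to their question on dendric subshifts. Finally, matrices of size d+1 always suffice.

## 1. Introduction

### Setting

A *PUP subshift* is a subshift generated by a primitive sequence of proper substitutions on d ≥ 2 letters whose incidence matrices have determinant ±1. We use the definitions of [1]. For a subshift X, let $C_X$ be the cone generated by the *letter vectors* $(\mu[a])_a$ of its invariant probability measures.

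Let $\mu_1,\dots,\mu_k\in\mathbb R^d$ be linearly independent, with $k\ge1$. Let $V$ be their span and $C=\sum_i\mathbb R_+\mu_i$. Call $C$ *admissible* if $V\cap\mathbb Q^d=\{0\}$; this forces $k<d$. Let $G_C$ be $\mathbb Z^d$ with positive cone
$$G_C^+=\{g:\langle g,\mu_i\rangle>0\text{ for all }i\}\cup\{0\}.$$
By Kronecker's theorem, admissibility means that $g\mapsto(\langle g,\mu_i\rangle)_i$ has dense image in $\mathbb R^k$. The groups $G_C$ with $C$ admissible are exactly the noncyclic finitely generated simple dimension groups [6, 8]. The positive homomorphisms $G_C\to\mathbb R$ are given by the vectors of $C$, so $G_C$ has $k$ pure traces.

The main theorem of [1] (Theorem 4.5, with Corollary 4.2) says that for a PUP subshift
$$K^0(X)\cong(G_{C_X},\mathbf 1),\qquad \mathbf 1=(1,\dots,1)^T,\tag{1}$$
and that an invariant measure is determined by its letter vector. Section 7 of [1] asks which groups arise in (1). It also asks whether groups of rank $d$ with at most $d/2$ pure traces come from minimal dendric subshifts.

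Call an admissible cone $C$ *realizable* if $G_C$ is order isomorphic to the dimension group of a PUP subshift. Proposition 2 shows that any indivisible order unit can then be prescribed. It also shows that realizability is equivalent to the *unimodular conjecture* of Effros and Shen [7] for $G_C$.

### Previously known results

- Every admissible cone with $k=1$ is realizable (Riedel [13]).
- For each $d\ge3$ there is a non-realizable cone with $k=d-1$ (Riedel [14]).
- There are particular realizable families with $k\ge2$, such as those of [7] and [1, §6.5], and those given by non-uniquely ergodic interval exchanges.
- Simple dimension groups with one trace are limits of matrices whose products have corank at most one (Handelman [10]).

See [12, §2] and [5, §3.8.3] for surveys. I know of no earlier simple counterexample with $k\le d-2$, and of no general realization theorem for $k\ge2$.

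### New results

Let $\mathcal P_{d,k}$ be the set of linearly independent $k$-tuples of strictly positive probability vectors in $\mathbb R^d$. The first theorem is a converse to (1).

**Theorem A.** *Let $1\le k<d$. For all $(\mu_1,\dots,\mu_k)$ in a conull and comeagre subset of $\mathcal P_{d,k}$, there is a PUP subshift on $d$ letters with exactly $k$ ergodic measures, whose letter vectors are $\mu_1,\dots,\mu_k$.*

To treat individual cones, define the *multiplier field*
$$F(V)=\{\theta\in\mathbb R:\ (\Theta-\theta I)\mathbb R^d\subset V\text{ for some }\Theta\in M_d(\mathbb Q)\}.$$
We will see that it is a number field whose degree $m$ satisfies
$$m\mid d,\qquad k\ge d-d/m.\tag{2}$$
Let $\omega(V)$ be the supremum of the $w$ such that $\operatorname{dist}(h,V)\le\|h\|^{-w}$ for infinitely many $h\in\mathbb Z^d$. Its almost sure value is $k/(d-k)$.

**Theorem B.** *Let $C$ be admissible.*

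1. *If $m\ge3$, then $C$ is not realizable.*
2. *If $m=2$ and $k>d/2$, then almost every basis of $V$ generates a non-realizable cone.*
3. *If $m=2$ and $k=d/2$, then $C$ is realizable.*
4. *Suppose that $k\le d-3$, or that $k=d-2$ and $d$ is odd. If $m=1$ and $\omega(V)<d-1$, then $C$ is realizable.*

*In particular, if $d$ is odd, $k\le d-2$ and $\omega(V)<d-1$, then $C$ is realizable if and only if $F(V)=\mathbb Q$.*

**Corollary B′.** *Let $C$ be admissible, with $V$ defined over the real algebraic numbers. If $k\le d/2$, then $C$ is realizable. If $d$ is odd and $k\le d-2$, then $C$ is realizable if and only if $F(V)=\mathbb Q$.*

For $\boldsymbol\mu\in\mathcal P_{d,k}$ and $R\ge1$, put
$$\psi(R)=\min\Big\{\max_i\langle g,\mu_i\rangle:\ g\in G_C^+\setminus\{0\},\ \|g\|_\infty\le R\Big\}.$$
If $C$ is admissible, let $Y_{\boldsymbol\mu}$ be a minimal Cantor system with dimension group $(G_C,\mathbf 1)$. One exists by [11].

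**Theorem C.**

1. *If $Y_{\boldsymbol\mu}$ is orbit equivalent to a PUP subshift on $r$ letters, then $\liminf_{R\to\infty}R^{1/(r-1)}\psi(R)<\infty$. If that subshift is dendric, the $\limsup$ is finite too.*
2. *Let $2\le k<d$. Every nonempty open subset of $\mathcal P_{d,k}$ contains continuum many admissible tuples with $\psi(R)=R^{-o(1)}$.*

*For the tuples in (2), $Y_{\boldsymbol\mu}$ is not even orbit equivalent to a PUP subshift on any alphabet. Thus the unimodular conjecture fails for every pair $(d,k)$ not covered by Riedel's positive theorem.*

Since $m=1$ whenever $k<d/2$, this also shows that the Diophantine hypothesis in Theorem B(4) cannot be dropped.

**Theorem D.**

1. *If $C$ is admissible, $k=1$, and $u\in G_C^+$ is indivisible, then $(G_C,u)$ is the dimension group of a minimal dendric subshift.*
2. *Let $2\le k<d$. For comeagre many $\boldsymbol\mu\in\mathcal P_{d,k}$, the PUP subshift given by Theorem A is not orbit equivalent to any minimal dendric subshift.*

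So the dendric question of [1] has a positive answer for $k=1$ and a negative answer for every $2\le k\le d/2$.

**Theorem E.** *For every admissible $C\subset\mathbb R^d$, the group $G_C$ is a direct limit of positive integer matrices of size $d+1$. If $K^0(Y)\cong(G_C,u)$, then the least topological rank in the strong orbit equivalence class of $Y$ is $d$ when $C$ is realizable, and $d+1$ otherwise.*

These results do not decide every individual cone. When $m=1$, Theorem B leaves out $k=d-1$, the case $k=d-2$ with $d$ even, and subspaces with $\omega(V)\ge d-1$. It also leaves a null set of bases in part (2).

## 2. A geometric criterion

Inequalities between vectors or matrices are entrywise. A *neighbourhood* of $C$ is an open cone $U\supset C\setminus\{0\}$. The cones over the $\varepsilon$-neighbourhoods of $\operatorname{conv}(\mu_i)$ form a base of convex neighbourhoods. By compactness, closed cones that decrease to $C$ eventually lie in $U\cup\{0\}$.

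An invertible real matrix $B$ is *$U$-adapted* if its columns lie in $U$ and $B^{-1}\mu_i>0$ for all $i$. This condition is open, and is preserved by positive rescaling of columns.

Real adapted matrices always exist. Complete $\mu_1,\dots,\mu_k$ to a basis by vectors of $U$, and let $P$ be the matrix of this basis. If $J$ is the all-ones matrix, then $P(I+\varepsilon J)^{-1}$ is $U$-adapted for small $\varepsilon>0$.

The next lemma is standard (compare [4, Theorem 5.7]). It does not need properness.

**Lemma 1.** *Let $X$ be generated by a primitive unimodular sequence $(\tau_n)$, and let $B_n$ be the incidence matrix of $\tau_1\cdots\tau_n$. Then $C_X=\bigcap_nB_n\mathbb R^d_+$, and $B_n^{-1}\mu>0$ for all $\mu\in C_X\setminus\{0\}$.*

*Proof.* Fix $n$. Up to a prefix and a suffix of bounded length, every word of $X$ is a concatenation of words $\tau_1\cdots\tau_n(a)$. Integrate the letter frequencies of $x_{[0,L)}$ and let $L\to\infty$. This gives $C_X\subset B_n\mathbb R_+^d$.

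The words $\tau_1\cdots\tau_n(a)$ belong to the language of $X$, and their lengths tend to infinity. Taking limits of empirical measures, every limit of normalized columns of the $B_n$ is a letter vector. A probability vector in the intersection is, for every $n$, a convex combination of the $d$ normalized columns of $B_n$. Passing to a subsequence shows that it lies in $C_X$.

Finally, $B_n^{-1}\mu=(B_n^{-1}B_N)B_N^{-1}\mu$, and $B_n^{-1}B_N>0$ for some $N$. ∎

**Proposition 2.** *For admissible $C$, the following are equivalent.*

1. *For every neighbourhood $U$ of $C$, there is a $U$-adapted matrix in $GL_d(\mathbb Z)$.*
2. *$G_C$ is a direct limit of copies of $(\mathbb Z^d,\mathbb Z^d_+)$ along nonnegative unimodular matrices.*
3. *$C$ is realizable.*
4. *For every indivisible $u\in G_C^+$, there is a PUP subshift with $K^0(X)\cong(G_C,u)$.*

*If these hold and all $\mu_i>0$, then there is a PUP subshift with $C_X=C$.*

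*Proof.* Assume (1). Choose $B_n\in GL_d(\mathbb Z)$ inductively, with $B_{n+1}$ adapted to a small convex neighbourhood contained in $B_n\mathbb R^d_{>0}$. We obtain
$$B_n^{-1}\mu_i>0,\qquad B_n^{-1}B_{n+1}>0,\qquad\bigcap_nB_n\mathbb R^d_+=C.\tag{3}$$
Then $G_C^+$ is the increasing union of the sets $\{g\in\mathbb Z^d:B_n^Tg\ge0\}$, which is condition (2).

Conversely, condition (2) expresses $G_C^+$ as such a union. The rows of $B_n^{-1}$ are nonzero positive elements, so $B_n^{-1}\mu_i>0$. The dual cones $B_n\mathbb R_+^d$ decrease to the cone of positive homomorphisms, which is $C$. This gives condition (1).

Assume condition (1) and that all $\mu_i>0$. Then we may start the sequence $(B_n)$ with $B_0=I$. Let $\tau_n$ be a substitution with the positive matrix $B_{n-1}^{-1}B_n$, all of whose images start with the letter 1 and end with the letter 2. The resulting subshift is PUP, and $C_X=C$ by Lemma 1. This proves the last assertion.

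(1)⇒(4). Choose $n$ with $B_n^Tu>0$. This vector is indivisible, so repeatedly subtracting a smaller coordinate from a larger one reduces it to $\mathbf 1$. Hence $B_n^Tu=M^T\mathbf 1$ with $M\ge0$ unimodular. Put $P=MB_n^{-1}$. Then $P\mu_i>0$, and $(P^{T})^{-1}$ is an isomorphism $(G_C,u)\to(G_{PC},\mathbf 1)$. Condition (1) is $GL_d(\mathbb Z)$-invariant, so the previous paragraph applies to $PC$. The main theorem of [1] gives (4).

(4)⇒(3) is clear. For (3)⇒(1), the transpose of an isomorphism $G_C\to G_{C_X}$ is an element of $GL_d(\mathbb Z)$ mapping $C_X$ onto $C$. By Lemma 1, $C_X$ satisfies condition (1). ∎

## 3. Realization from dense orbits of lattices

The argument of this section is in the spirit of Dani's correspondence. Let $\mathcal L\cong SL_d(\mathbb R)/SL_d(\mathbb Z)$ be the space of lattices in $\mathbb R^d$ up to scaling. For $v\in\mathbb R^d$ with $v_1=1$, and $s>0$, put
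$$a_{v,s}x=(s\langle v,x\rangle,x_2,\dots,x_d).$$
Call $v$ *transitive* if $\{[a_{v,s}\mathbb Z^d]:s\ge s_0\}$ is dense in $\mathcal L$ for every $s_0$.

**Proposition 3.** *If $C$ is admissible and $V^\perp$ contains a transitive vector $v$, then $C$ is realizable.*

*Proof.* The map $b_s=a_{v,1}^{-1}a_{v,s}$ fixes $v^\perp$ pointwise and multiplies $e_1$ by $s$. As $s\to\infty$, $b_s^{-1}$ tends to the projection $\pi$ onto $v^\perp$ along $e_1$. Every tail of the curve $[b_s\mathbb Z^d]$ is dense in $\mathcal L$.

Let $U$ be a neighbourhood of $C$. Since $\pi$ fixes $C$, the set $\pi^{-1}(U)$ is also a neighbourhood of $C$. Choose a compact set $\mathcal N$ of real $\pi^{-1}(U)$-adapted matrices with nonempty interior. The map $P\mapsto[P\mathbb Z^d]$ is open. So for arbitrarily large $s$ there are $P_s\in\mathcal N$ and $\lambda_s>0$ with $b_s\mathbb Z^d=\lambda_sP_s\mathbb Z^d$. Then
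$$B=\lambda_sb_s^{-1}P_s\in GL_d(\mathbb Z),\qquad B^{-1}\mu_i=\lambda_s^{-1}P_s^{-1}\mu_i>0.$$
The columns of the matrices $\pi P$, for $P\in\mathcal N$, lie in a compact subset of $U$. Also $b_s^{-1}P\to\pi P$ uniformly on $\mathcal N$. Hence the columns of $B$ lie in $U$ when $s$ is large, and Proposition 2 applies. ∎

We use the following form of a theorem of Shah and Yang [16, Theorem 1.2]. The case $K=\mathbb R^d$ is the classical equidistribution of expanding horospheres.

**Theorem (Shah–Yang).** *Let $K\subset\mathbb R^d$ be the row space of $(I_\kappa\ \ A)$, with $\kappa\ge2$, and let $K_1=\{v\in K:v_1=1\}$. Suppose that $K=\mathbb R^d$, or that none of the following holds.*

- **(S1)** *For some $c$, the inequality $\|Aq+p\|\le c\|q\|^{-(d-1)}$ has infinitely many integer solutions $(p,q)$.*
- **(S2)** *$K$ lies in a subspace of dimension $d/m'$ defined over a real number field of degree $m'\ge2$.*
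- **(S3)** *$d\ge4$ is even, $\kappa=2$, and $A$ satisfies a further Diophantine condition. For $d=4$ this condition says that, for some $c$, the inequality $\|qz+p\|\le c/|q|$ has infinitely many solutions $(p,q)\in\mathbb Z^5\times\mathbb Z$. Here $z$ lists the four entries and the determinant of $A$.*

*Then the image under $v\mapsto[a_{v,s}\mathbb Z^d]$ of any compactly supported, absolutely continuous probability measure on $K_1$ converges to the Haar measure on $\mathcal L$ as $s\to\infty$.*

Under these hypotheses, *transitive vectors are conull and comeagre in $K_1$*. To see this, fix a nonempty open $W\subset\mathcal L$ and an integer $s_0$. The set of $v\in K_1$ with $[a_{v,s}\mathbb Z^d]\notin W$ for all $s\ge s_0$ is closed. By the theorem it supports no absolutely continuous probability measure. So it is null, and hence nowhere dense. Now let $W$ run through a countable base and let $s_0$ vary.

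**Proof of Theorem A.** For each nonzero $h\in\mathbb Z^d$, the equation $\mu_1\wedge\dots\wedge\mu_k\wedge h=0$ defines a proper algebraic subset of $\mathcal P_{d,k}$. So admissible tuples are conull and comeagre.

Suppose first that $k=d-1$. Outside a proper algebraic subset, the tuple has a unique normal vector $v$ with $v_1=1$. The map from tuples to normals is a submersion: projecting the $\mu_i$ onto a nearby hyperplane and renormalizing gives a smooth local section through any given tuple. Hence the tuples with a transitive normal are conull and comeagre.

For smaller $k$, apply the Fubini and Kuratowski–Ulam theorems. They show that a conull and comeagre set of $k$-tuples extend to a $(d-1)$-tuple with a transitive normal.

For these tuples, Propositions 3 and 2 give a PUP subshift with $C_X=C$. Measures are determined by their letter vectors, so the ergodic measures correspond to $\mu_1,\dots,\mu_k$. ∎

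## 4. The multiplier field

The matrices $\Theta$ in the definition of $F(V)$ are the rational matrices that preserve $V$ and act as scalars on $\mathbb R^d/V$. They form a finite-dimensional $\mathbb Q$-algebra, and $\Theta\mapsto\theta$ is a homomorphism. It is injective: if $\theta=0$, the columns of $\Theta$ lie in $V\cap\mathbb Q^d=\{0\}$.

So $F(V)$ is a number field and $\mathbb Q^d$ is a vector space over it. Fix a generator $\theta$ of $F(V)$, scaled so that $\Theta$ has integer entries. Then $\Theta$ is diagonalizable over $\mathbb C$, and each conjugate of $\theta$ has multiplicity $d/m$. Thus $\Theta-\theta I$ has rank $d-d/m$, which proves (2).

### Proof of Theorem B(1) and B(2)

Suppose that $C$ is realizable, and take $B_n$ as in (3). Choose a linear form $\ell$ with $\ell(\mu_i)=1$ for all $i$. For large $n$, write $B_n=Q_nD_n$, where $D_n$ is positive diagonal and $\ell=1$ on each column of $Q_n$. Then $p_{i,n}=Q_n^{-1}\mu_i$ is a probability vector.

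Pass to a subsequence along which $Q_n\to Q$ and $p_{i,n}\to p_i$. The columns of $Q$ lie in $\operatorname{conv}(\mu_1,\dots,\mu_k)$, and $Qp_i=\mu_i$. Since $\mu_i$ is an extreme point of this simplex,
$$Qe_j=\mu_i\quad\text{for every }j\in\operatorname{supp}p_i.\tag{4}$$
In particular, the supports of $p_1,\dots,p_k$ are pairwise disjoint.

Write $\Theta-\theta I=\sum_i\mu_i\lambda_i^T$ with $\lambda_i\in\mathbb R^d$. Then
$$Q_n^{-1}\Theta Q_n=\theta I+\sum_ip_{i,n}\lambda_i^TQ_n\ \longrightarrow\ T:=\theta I+Z,\qquad Z=\sum_ip_i\lambda_i^TQ.$$
The left side equals $D_n(B_n^{-1}\Theta B_n)D_n^{-1}$. Diagonal conjugation preserves principal minors, and $B_n^{-1}\Theta B_n$ is an integer matrix. Hence *all principal minors of $T$ are integers*.

Because the supports are disjoint, each row of $Z$ is a multiple of one of the $k$ rows $\lambda_i^TQ$. Since $d>k$, two rows $j\ne j'$ of $Z$ are linearly dependent. So $\theta$ is an eigenvalue of the principal submatrix of $T$ on $\{j,j'\}$. This $2\times2$ matrix has integer trace and determinant. Therefore $m\le2$, which proves B(1).

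Now let $m=2$ and $k>d/2$. Some support is then a singleton, say $p_i=e_j$. By (4),
$$\theta+\langle\lambda_i,\mu_i\rangle=T_{jj}\in\mathbb Z.$$
The left side is the $i$-th diagonal entry of $\Theta|_V$ in the basis $(\mu_1,\dots,\mu_k)$.

The eigenspaces of $\Theta$ have dimension $d/2<k$, so $\Theta|_V$ is not scalar. Each of its diagonal entries is therefore a nonconstant rational function of the basis. Indeed, if $x$ and $\Theta x$ are independent, a coordinate form equal to 1 at $x$ can take any value at $\Theta x$. So for almost every basis no diagonal entry is an integer. This proves B(2). ∎

### Proof of Theorem B(3)

Here $V$ is the eigenspace of $\Theta$ for the conjugate $\theta'$ of $\theta$. The lattice $\mathbb Z^d$ is a torsion-free module over the quadratic order $\mathcal O=\mathbb Z[\Theta]$. Every finitely generated torsion-free module over a quadratic order is a direct sum of rank-one modules (Borevich–Faddeev; see Bass [2]). Write $\mathbb Z^d=\Lambda_1\oplus\dots\oplus\Lambda_k$ accordingly. Each plane $\mathbb R\Lambda_i$ meets $V$ in an irrational line $\mathbb Ry_i$, and $(y_i)$ is a basis of $V$.

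For $i\ne j$, choose a nonzero $\mathcal O$-linear map $f:\Lambda_i\to\Lambda_j$, and extend it by zero on the other summands. It is an isomorphism of the two planes, so $f(y_i)=cy_j$ with $c\ne0$. The maps $I+\rho f$, for $\rho\in\mathcal O$, lie in $GL_d(\mathbb Z)$. They act on $V$ as the transvections $y_i\mapsto y_i+ty_j$, where $t$ ranges over the dense set $c\,\mathbb Z[\theta']$. So the group $\Gamma$ generated by all these maps has dense image in $SL(V)$.

Let $U$ be a neighbourhood of $C$. As in Section 2, choose a basis of $V$ that lies in $U$ and in which all the $\mu_i$ have positive coordinates. Rescale it, and change the sign of $y_1$ if necessary, so that it is the image of $(y_i)$ under an element of $SL(V)$. By density, there is $\gamma\in\Gamma$ such that $(\gamma y_i)$ has the same two properties.

By the continued fraction algorithm, each rank-two lattice $\gamma\Lambda_i$ has a basis in $U$ of which $\gamma y_i$ is a strictly positive combination. Together these $k$ bases form a $U$-adapted matrix in $GL_d(\mathbb Z)$. ∎

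### Proof of Theorem B(4)

After permuting coordinates, $K=V^\perp$ is the row space of $(I_{d-k}\ \ A)$. We check the hypotheses of the Shah–Yang theorem.

For $h=(p,q)$ we have $\operatorname{dist}(h,V)\asymp\|Aq+p\|$. So $\omega(V)<d-1$ excludes (S1). The assumption on $k$ and $d$ excludes (S3).

Suppose (S2) holds, with $K\subset E$ and $E$ defined over a real field $\mathbb Q(\alpha)$ of degree $m'\ge2$. Let $E^\sigma\subset\mathbb C^d$ be the conjugates of $E$ under the $m'$ embeddings $\sigma$. Their sum is defined over $\mathbb Q$ and contains $K$. No nonzero rational vector is orthogonal to $K$, so the sum is $\mathbb C^d$. By counting dimensions, it is direct.

The endomorphism acting as $\sigma(\alpha)$ on each $E^\sigma$ is Galois invariant, hence rational. It acts as $\alpha$ on $K$, so its transpose shows that $\alpha\in F(V)$. This contradicts $m=1$.

Thus $K$ contains a transitive vector, and Proposition 3 applies. ∎

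### Proof of Corollary B′

We use two theorems of Schmidt [15, Chapter VI] on real algebraic numbers. For every $\varepsilon>0$:

- A nonzero value $p+\sum_{j\le k}\alpha_jq_j$, with $p\in\mathbb Z$ and $q\in\mathbb Z^k\setminus\{0\}$, has absolute value $\gg\|q\|^{-k-\varepsilon}$.
- If $1,\alpha,\beta$ are rationally independent, then $\operatorname{dist}(q(\alpha,\beta),\mathbb Z^2)\gg|q|^{-1/2-\varepsilon}$ for nonzero integers $q$.

Take $A$ as above; its entries are algebraic. By admissibility, $Aq+p\ne0$ for every nonzero integer vector $(p,q)$. So the first theorem gives $\omega(V)\le k$. The assertion for odd $d$ now follows from Theorem B.

Let $k\le d/2$. The case $k=1$ is Riedel's theorem. By (2), either $m=1$, or $m=2$ and $k=d/2$. So Theorem B covers every remaining case except $(d,k,m)=(4,2,1)$.

In that case (S1) and (S2) fail as before. Suppose (S3) holds. By the second theorem of Schmidt, the entries and the determinant of $A$ lie in $\mathbb Q+\mathbb Q\alpha$ for some irrational $\alpha$. Write $A=A_0+\alpha A_1$ with $A_0,A_1$ rational. The matrix $A_1$ is invertible, because a nonzero rational $q\in\ker A_1$ would give the rational vector $(-A_0q,q)\in V$. Expanding $\det A$ now shows that $\alpha^2\in\mathbb Q+\mathbb Q\alpha$. So (S2) holds, a contradiction. Hence (S3) fails, and Proposition 3 applies. ∎

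## 5. Small positive elements

We use the following known facts.

- Orbit equivalent minimal Cantor systems have isomorphic unital dimension groups modulo infinitesimals [9].
- A minimal dendric subshift is PUP [1, Proposition 3.8].
- A minimal dendric subshift is generated by a primitive sequence of *elementary* substitutions [3]. These are the permutations and the maps $a\mapsto ab$ or $a\mapsto ba$ (with $b\neq a$) that fix the other letters.

### Proof of Theorem C(1)

Let $X$ be the PUP subshift on $r$ letters, with matrices $B_n$ as in Lemma 1. Let $N_n\to\infty$ be the largest column sum of $B_n$. Let $g_n$ be the row of $B_n^{-1}$ with the index of a column that attains it.

The entries of $g_n$ are, up to sign, minors of $B_n$ of size $r-1$. So $\|g_n\|_\infty\le N_n^{r-1}$. If $\nu\in C_X$ is a probability vector, then $B_n^{-1}\nu>0$ and $(\mathbf 1^TB_n)(B_n^{-1}\nu)=1$. Hence
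$$0<\langle g_n,\nu\rangle\le1/N_n.$$

Using (1), lift the isomorphism modulo infinitesimals to a homomorphism $L:\mathbb Z^r\to\mathbb Z^d$. Each map $g\mapsto\langle Lg,\mu_i\rangle$ is a normalized trace of $K^0(X)$, so it is given by a probability vector in $C_X$. Therefore $0<\langle Lg_n,\mu_i\rangle\le1/N_n$ for all $i$. With $c$ depending only on $L$, we get
$$\psi(cN_n^{r-1})\le1/N_n.$$
This proves the first assertion.

If $X$ is dendric, run the same argument with the elementary sequence. Then $N_{n+1}\le2N_n$. Since $\psi$ is nonincreasing, $\psi(R)=O(R^{-1/(r-1)})$. ∎

### Proof of Theorem C(2)

We build a segment as a limit of rational segments, each crossing the previous one at an interior point. The idea is modelled on Khintchine's construction of singular systems. Note that $d\ge3$.

**Construction.** Choose distinct, strictly positive, rational probability vectors $\mu^{(0)},\nu^{(0)}$. Let $q\ge6$ be a large common denominator, and put $q_n=q^{(n+1)!}$. Choose $w_n\in\{\pm(e_j-e_d):j<d\}$ so that each index $j$ is used for infinitely many even $n$ and infinitely many odd $n$. For $n\ge1$, set
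$$(\mu^{(n)},\nu^{(n)})=(\mu^{(n-1)},\nu^{(n-1)})+\frac1{q_n}\begin{cases}(2w_n,-w_n)&n\text{ even},\\(-w_n,2w_n)&n\text{ odd}.\end{cases}$$
An even step preserves $\mu^{(n)}+2\nu^{(n)}$, and an odd step preserves $2\mu^{(n)}+\nu^{(n)}$. Both $\mu^{(n)}$ and $\nu^{(n)}$ lie in $q_n^{-1}\mathbb Z^d$. The limits $\mu,\nu$ satisfy
$$\|\mu-\mu^{(n)}\|_1,\ \|\nu-\nu^{(n)}\|_1\le8/q_{n+1}.\tag{5}$$
For large $q$, they are distinct positive probability vectors, as close as we like to $\mu^{(0)},\nu^{(0)}$. Different choices of signs give different limits, because the first differing term dominates the tails.

**The span of $\mu,\nu$ contains no nonzero rational vector.** Let $h\in\mathbb Z^d$ lie in this span. The coordinates of $h\wedge\mu^{(n)}\wedge\nu^{(n)}$ lie in $q_n^{-2}\mathbb Z$ and are $O(1/q_{n+1})$. So they vanish for large $n$. Subtracting consecutive identities gives
$$h\wedge w_n\wedge(\mu^{(n-1)}+2\nu^{(n-1)})=0\quad(n\text{ even}),$$
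$$h\wedge w_n\wedge(2\mu^{(n-1)}+\nu^{(n-1)})=0\quad(n\text{ odd}).$$
In the limit, $h\wedge\xi\wedge(e_j-e_d)=0$ for all $j<d$, both for $\xi=\mu+2\nu$ and for $\xi=2\mu+\nu$. The vector $\xi$ and the vectors $e_j-e_d$ span $\mathbb R^d$. Since $d\ge3$, it follows that $h\wedge\xi=0$. The two choices of $\xi$ are independent, so $h=0$.

**Positive elements cannot be small.** Put $R_n=q_{n+1}/(16q_n)=q_n^{n+1}/16$. Let $g\in\mathbb Z^d$ satisfy $\|g\|_\infty\le R_{n+1}$, $\langle g,\mu\rangle>0$ and $\langle g,\nu\rangle>0$. Write
$$a_j=\langle g,\mu^{(j)}\rangle,\qquad b_j=\langle g,\nu^{(j)}\rangle.$$
These numbers lie in $q_j^{-1}\mathbb Z$. For $j\ge n+1$, (5) shows that they are within $1/(2q_j)$ of $\langle g,\mu\rangle$ and $\langle g,\nu\rangle$ respectively. Hence $a_j,b_j\ge0$ for all $j\ge n+1$.

Each step preserves $a_j+2b_j$ or $2a_j+b_j$. So if $a_{n+1}=b_{n+1}=0$, nonnegativity forces $a_j=b_j=0$ for all later $j$. This contradicts $\langle g,\mu\rangle>0$.

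The combination preserved at step $n+1$ is therefore positive. It lies in $q_n^{-1}\mathbb Z$, so $\max(a_{n+1},b_{n+1})\ge1/(3q_n)$. Consequently
$$\max(\langle g,\mu\rangle,\langle g,\nu\rangle)\ge\frac1{3q_n}-\frac1{2q_{n+1}}\ge\frac1{4q_n}.\tag{6}$$

**Conclusion.** Take $\mu_1=\mu$ and $\mu_2=\nu$. For $3\le i\le k$, choose $\mu_i$ outside the countably many proper subspaces $\operatorname{span}(\mu_1,\dots,\mu_{i-1},h)$, where $h\in\mathbb Z^d$. The resulting tuple is admissible, and it can be placed in any prescribed open set. For $R_n\le R\le R_{n+1}$, (6) gives
$$1\ge\psi(R)\ge\frac1{4q_n}\ge\frac14(16R)^{-1/(n+1)}.$$
So $\psi(R)=R^{-o(1)}$.

By Theorem C(1), $Y_{\boldsymbol\mu}$ is not orbit equivalent to any PUP subshift. In particular no PUP subshift has $C_X=C$, so $C$ is not realizable by Proposition 2. ∎

## 6. Dendric subshifts

### Proof of Theorem D(1)

We code a rotation with marked points, extending the example of [1, §6.3]. Let $t$ be the trace of $G=G_C$ with $t(u)=1$. The group $t(G)/(t(G)\cap\mathbb Q)$ is nonzero, finitely generated and torsion-free. So there is a surjective homomorphism $f:t(G)\to\mathbb Z$ that vanishes on the rational numbers in $t(G)$.

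Then $f\circ t$ is a surjection from $G/\mathbb Zu\cong\mathbb Z^{d-1}$ onto $\mathbb Z$. Since $(1,2,\dots,d-1)$ is indivisible, $G$ has a basis $u,g_1,\dots,g_{d-1}$ with $f(t(g_i))=i$. The numbers $x_i=t(g_i)$ are irrational. After adding multiples of $u$ to the $g_i$, they lie in $(0,1)$.

The points $x_i$ lie on distinct orbits of the irrational rotation $x\mapsto x-x_{d-1}\pmod 1$. Indeed, $x_i-x_j\in\mathbb Z+\mathbb Zx_{d-1}$ implies $d-1\mid i-j$, so $i=j$.

View this rotation as an exchange of the $d$ intervals cut out by the $x_i$. Its nonzero separation points have infinite, disjoint orbits, so its natural coding $X$ is minimal and dendric [3]. By uniform equidistribution of the rotation, $C_X$ is the ray through the vector of interval lengths.

Sort $0,g_1,\dots,g_{d-1},u$ by trace. The consecutive differences form a basis of $G$. Their sum is $u$, and their traces are the interval lengths. In this basis, $(G,u)$ is $(G_{C_X},\mathbf 1)$, which is $K^0(X)$ by (1). ∎

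### Proof of Theorem D(2)

Let $O_j\subset\mathcal P_{d,k}$ be the set of tuples for which some integer $q\ge j$ has the following property: every nonzero $g\in\mathbb Z^d$ with $\|g\|_\infty\le2^q$ satisfies
$$\min_{i=1,2}\langle g,\mu_i\rangle<0\quad\text{or}\quad\max_{i=1,2}\langle g,\mu_i\rangle>\frac1{2q}.$$
This set is open.

It is also dense. Perturb a given tuple so that $\mu_1=x+y$ and $\mu_2=x-y$, where $x$ is rational and the only integer vectors orthogonal to $y$ are the multiples of $\mathbf 1$. Choose $q\ge j$ with $qx\in\mathbb Z^d$. A nonzero integer vector $g$ cannot be orthogonal to both $\mu_1$ and $\mu_2$. So if it is nonnegative on both, then $\langle g,x\rangle>0$, and hence $\langle g,x\rangle\ge1/q$. The perturbed tuple therefore lies in $O_j$.

On the comeagre set $\bigcap_jO_j$, we have $\psi(2^q)>1/(2q)$ for infinitely many $q$. So $\limsup R^{\delta}\psi(R)=\infty$ for every $\delta>0$. Intersect with the comeagre set of Theorem A and apply Theorem C(1). ∎

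## 7. One more generator suffices

**Lemma 4.** *Let $C$ be admissible, with neighbourhood $U$. There are integer matrices $\Phi$ of size $d\times(d+1)$ and $\Psi$ of size $(d+1)\times d$ such that the columns of $\Phi$ lie in $U$, $\Phi\Psi=I_d$, and $\Psi\mu_i>0$ for all $i$.*

*Proof.* Starting from a real $U$-adapted matrix, choose nonempty open cones $U_1,\dots,U_d$ such that every matrix with $j$-th column in $U_j$ is $U$-adapted.

We first choose $\phi_j\in U_j\cap\mathbb Z^d$ for $j<d$, forming part of a basis of $\mathbb Z^d$. Given $\phi_1,\dots,\phi_{j-1}$, use lattice coordinates in which they are $e_1,\dots,e_{j-1}$. It suffices to find an integer vector in $U_j$ whose last two coordinates are coprime. Take $y\in U_j$ with $y_d=\pm1$, and a large prime $p$. Within bounded distance of $py$ there is an integer vector $x$ with $x_d=\pm p$ and $p\nmid x_{d-1}$. For large $p$ it lies in $U_j$.

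Now use coordinates in which $\phi_j=e_j$ for $j<d$. Choose integer vectors $\phi_d$ and $\phi_{d+1}=\phi_d+e_d$, both in $U_d$. The matrix $\Phi=(\phi_1\cdots\phi_{d+1})$ maps $\mathbb Z^{d+1}$ onto $\mathbb Z^d$. Let $\Psi_0$ be an integer right inverse, and let $z$ generate the kernel.

Each $\mu_i$ is a strictly positive combination of $\phi_1,\dots,\phi_d$. So is $\mu_i-\varepsilon\phi_{d+1}$ for small $\varepsilon>0$. Thus $\mu_i$ has a strictly positive real preimage under $\Phi$, and
$$J_i=\{t\in\mathbb R:\Psi_0\mu_i+tz>0\}$$
is a nonempty open interval. By Kronecker's theorem, there is $g\in\mathbb Z^d$ with $\langle g,\mu_i\rangle\in J_i$ for all $i$. Take $\Psi=\Psi_0+zg^T$. ∎

**Proof of Theorem E.** Apply Lemma 4 along neighbourhoods shrinking to $C$, choosing the $(n+1)$-st inside $\{x:\Psi_nx>0\}$. Then $M_n=\Psi_n\Phi_{n+1}$ is a positive integer matrix of size $d+1$.

We have $M_n^T=\Phi_{n+1}^T\Psi_n^T$ and $\Psi_n^T\Phi_n^T=I_d$. So the maps $\Psi_n^T$ induce a group isomorphism
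$$\varinjlim(\mathbb Z^{d+1},M_n^T)\longrightarrow G_C.$$
It is positive because $\Psi_n\mu_i>0$. Its inverse is positive because a nonzero $g\in G_C^+$ equals $\Psi_n^T(\Phi_n^Tg)$, and $\Phi_n^Tg>0$ for large $n$.

In particular, the order unit $u$ is represented by a positive vector at some level. So $(G_C,u)$ is the dimension group of a simple Bratteli diagram with $d+1$ vertices per level. If $C$ is realizable, (3) gives such a diagram with $d$ vertices per level. A proper ordering of the diagram yields a minimal Cantor system with this dimension group [11]. That system is strong orbit equivalent to $Y$ [9].

Conversely, suppose a system in the class has topological rank $r\le d$. Then $G_C$ is a direct limit of copies of $(\mathbb Z^r,\mathbb Z^r_+)$. Since $G_C$ is finitely generated, the maps $\mathbb Z^r\to G_C$ are eventually onto. So $r=d$ and these maps are eventually bijective. The connecting matrices are then eventually unimodular, and $C$ is realizable by Proposition 2. ∎
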